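# A short proof of the Räty–Sudakov–Tomon conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yip proved that an $n$-vertex graph that is $\varepsilon$-far from every disjoint union of cliques has least eigenvalue $-\Omega_\varepsilon(n^{1/4})$ and surplus $\Omega_\varepsilon(n^{5/4})$. He deduced the conjecture of Räty, Sudakov and Tomon on positive discrepancy, which Xu and Zhou proved independently. We give a short, self-contained proof of all three statements. Its main step is a brief induction on Hadamard powers, which bounds each eigenvalue of the graph directly.

## 1. Introduction

Let $G$ be a graph with vertex set $V$, where $|V|=n$. Let $A$ be its adjacency matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and let $p=e(G)/\binom n2$. The *surplus* $\operatorname{sp}(G)$ is the size of a maximum cut minus $e(G)/2$. The *positive discrepancy* is
$$\operatorname{disc}^+(G)=\max_{U\subseteq V}\Big(e(G[U])-p\tbinom{|U|}2\Big).$$
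We call $G$ *$\varepsilon$-far* from a family of graphs if at least $\varepsilon n^2$ edge additions and deletions are needed to turn $G$ into a member of the family. Turán graphs include the empty and complete graphs.

**Theorem 1** (Yip [9, Theorems 1.7, 1.5 and 1.4]). *For every $\varepsilon>0$ there is $c>0$ such that the following hold for every $n$-vertex graph $G$.*

*(a) If $G$ is $\varepsilon$-far from all disjoint unions of cliques, then $|\lambda_n|\ge cn^{1/4}$.*

*(b) If $G$ is $\varepsilon$-far from all disjoint unions of cliques, then $\operatorname{sp}(G)\ge cn^{5/4}$.*

*(c) If $G$ is $\varepsilon$-far from all Turán graphs, then $\operatorname{disc}^+(G)\ge cn^{5/4}$.*

### Previous work

Part (c) was conjectured by Räty, Sudakov and Tomon [5]. A construction of de Caen [2] shows that the exponents are optimal. Following work of Zhang [10], Jin, Milojević, Tomon and Zhang [4] proved (a) with the bound $n^{1/4-o(1)}$. Janzer, Tomon and Yip [3] proved (b) and (c) with the bound $n^{5/4-o(1)}$. We know of two proofs of the sharp bounds.

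* Yip [9] proves a recursion of every order for sums of large eigenvalues. This uses an optimisation over low-rank matrices, a quasi-projection built from matrix square roots, and a halving induction. He then integrates the resulting estimates over all scales. He finishes with two structural lemmas from [4], the induced removal lemma, and four results from [3].
* Xu and Zhou [8] independently prove (a) and (c). They combine a quadratic and a cubic recursion, and carry through both an error matrix obtained from hyperplane rounding and semidefinite duality. They also use the partition lemma of [4].

### What is new

We give a new proof of Theorem 1 that uses only elementary linear algebra and quotes no result from these papers.

The main new step is Lemma 3. Taking a trace in it gives a bound on each individual eigenvalue (Lemma 4). This replaces both the recursions for eigenvalue sums and the analysis across scales. We then exhibit a small set of vertex pairs that hits every induced three-vertex path, so we need no regular partition, reduced graph or removal lemma.

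The argument gives an explicit inequality. Let $\operatorname{ce}(G)$ be the least number of edge additions and deletions that turn $G$ into a disjoint union of cliques.

**Theorem 2.** *If $1\le L\le n^{1/4}/2$ and $\lambda_n\ge -L$, then*
$$\operatorname{ce}(G)\le 768\,L^2n^{3/2}+o(n^2),$$
*where the $o(n^2)$ term depends only on $n$.*

For $n\ge n_0(\varepsilon)$ this gives $c=\varepsilon^{1/2}/40$ in (a) and $c=\varepsilon^{3/2}/320$ in (b). The corresponding constant for (a) in [8, Theorem 3.5] is $\varepsilon^4/(4\cdot10^9)$.

Sections 2–4 contain the whole proof. Section 5 shows that Lemma 3 also gives Yip's main technical result in a few lines. We do not treat the further applications in [9], namely polynomial closeness, $K_t$-free graphs and Chowla's cosine problem.

### Ideas taken from elsewhere

Combining $A\circ A=A$ with the Schur product theorem and a rank count comes from [4, 10]. The overall route, from low rank through a vertex partition to induced paths, is that of [4]. Yip [9] saw that higher Hadamard powers should cost only $L^2$ rather than $L^k$. Partitioning by the values of eigenvectors is standard in spectral proofs of the regularity lemma [6]. Lemma 5 is the pivoting argument of Ailon, Charikar and Newman [1]; see [7] for bounds of this form and [8] for a related use. The passage from (a) to (b), and from there to the complement in (c), follows [3]. The degree estimate in (c) also appears in [8].

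### Notation

Let $f_1,\dots,f_n$ be orthonormal eigenvectors with $Af_i=\lambda_if_i$. We write $\|\cdot\|_F$ for the Frobenius norm, and $X\preceq Y$ if $Y-X$ is positive semidefinite. The entrywise (Hadamard) product and power are $X\circ Y$ and $X^{\circ k}$.

If $X,Y\succeq0$, then $X\circ Y\succeq0$ and $\operatorname{rank}(X\circ Y)\le\operatorname{rank}X\cdot\operatorname{rank}Y$. Both facts follow from the spectral theorem and the identity $(xx^T)\circ(yy^T)=(x\circ y)(x\circ y)^T$. In particular, Hadamard multiplication by a positive semidefinite matrix preserves $\preceq$.

## 2. The eigenvalues decay

**Lemma 3.** *Let $L\ge1$ and suppose that $M=A+LI\succeq0$. Let $r>0$ be real. Suppose that $0\preceq N\preceq M$, that $N$ has rank at most $r$, and that $N_{vv}\le r/2$ for all $v$. Then for every integer $k\ge1$ there is a matrix $E_k\succeq0$ with*
$$N^{\circ k}\preceq M+E_k\qquad\text{and}\qquad\operatorname{tr}E_k\le 2L^2r^k .$$

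*Proof.* Take $E_1=0$. Given $E_k$, put
$$X=N^{\circ(k+1)}-M-N\circ E_k .$$
By induction $N^{\circ(k+1)}\preceq N\circ M+N\circ E_k$. Also $N\circ M\preceq M\circ M=A+L^2I\preceq M+L^2I$. Hence $X\preceq L^2I$.

We also have $X\preceq N^{\circ(k+1)}$, and the right side has rank at most $r^{k+1}$. So $X$ has at most $r^{k+1}$ positive eigenvalues, each at most $L^2$.

Let $X_+$ be $X$ with its negative eigenvalues replaced by zero, and set $E_{k+1}=N\circ E_k+X_+\succeq0$. Then $N^{\circ(k+1)}\preceq M+E_{k+1}$, and
$$\operatorname{tr}E_{k+1}\le \frac r2\operatorname{tr}E_k+L^2r^{k+1}\le 2L^2r^{k+1}.\qquad\blacksquare$$

**Lemma 4.** *If $1\le L\le n^{1/4}/2$ and $\lambda_n\ge-L$, then for every $r\in\{1,\dots,n\}$,*
$$|\lambda_r|\le\max\big\{2L\sqrt n,\ 2nr^{-4/7}\big\}.$$

*Proof.* Put $t=\lambda_r/n<1$. We may assume that $t\ge2L/\sqrt n$ and $t\ge2/r$, since otherwise the bound holds.

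Let $M=A+LI$ and $N=\sum_{i\le r}\lambda_if_if_i^T$. Then $0\preceq N\preceq M$, the rank of $N$ is $r$, and $\operatorname{tr}N\ge rtn$. Since $N\preceq A^2/\lambda_r$, we have $N_{vv}\le\deg(v)/\lambda_r\le1/t\le r/2$. So Lemma 3 applies. Taking traces, and using convexity and $\operatorname{tr}M=Ln$, we get for every $k\ge1$
$$(rt)^k\le\frac1n\sum_v (N_{vv})^k\le L+\frac{2L^2}{n}\,r^k .$$

Let $k$ be the largest integer with $t^k\ge4L^2/n$, and note that $k\ge2$. The last term above is then at most $(rt)^k/2$, so $(rt)^k\le2L$. By the maximality of $k$ and the assumption $n\ge16L^4$,
$$t^{3k/2}\le t^{k+1}<\frac{4L^2}{n}\le\frac1{(2L)^2}\le(rt)^{-2k}.$$
Thus $t^{3/2}\le(rt)^{-2}$, that is, $t\le r^{-4/7}$. $\blacksquare$

Lemma 4 gives $\lambda_i^2\le2L\sqrt n\,|\lambda_i|+4n^2i^{-8/7}$ for every $i$. Since $\operatorname{tr}A=0$, we have $\sum_i|\lambda_i|\le2Ln$. Therefore, for every integer $r\ge1$,
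$$\sum_{i>r}\lambda_i^2\le4L^2n^{3/2}+28\,n^2r^{-1/7}.\tag{1}$$

## 3. From decay to cliques

A *cherry* is a set of three vertices that induces a path with two edges.

**Lemma 5.** *Let $F$ be a set of vertex pairs such that every cherry of $G$ contains a pair from $F$. Then $\operatorname{ce}(G)\le3|F|$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. For a vertex $v$, let $S_v$ consist of $v$ and its neighbours. Let $a_v$ be the number of cherries containing $v$, and let $b_v$ be the number of pairs in $F$ that meet $S_v$.

Every cherry has the form $\{v\}\cup e$ with $e\in F$, and $e$ meets $S_v$ because a cherry is connected. So there are at most $\sum_v b_v$ cherries, and $\sum_v a_v\le3\sum_v b_v$. Choose $v$ with $a_v\le3b_v$.

The non-edges inside $S_v$ and the edges leaving $S_v$ are exactly the pairs that form a cherry with $v$. Hence $a_v$ edits turn $S_v$ into an isolated clique. Now apply induction to $G-S_v$ and the remaining $|F|-b_v$ pairs. $\blacksquare$

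*Proof of Theorem 2.* Let $r=\lceil\sqrt{\log n}\,\rceil$.

**Averaging.** By Cauchy–Schwarz, every entry of $Af_i$ lies in $[-\sqrt n,\sqrt n]$. Split this interval into $2r$ intervals of length $\sqrt n/r$. Put two vertices in the same class if, for each $i\le r$, their entries in $Af_i$ lie in the same interval. There are at most $(2r)^r$ classes.

Let $Q$ be the orthogonal projection that averages a vector over each class, and put $W=QAQ$. The entries of $W$ are averages of entries of $A$, so they lie in $[0,1]$.

In the decomposition $A-W=(I-Q)A+QA(I-Q)$, the two terms are orthogonal in the Frobenius inner product, and each has norm at most $\|(I-Q)A\|_F$. Moreover, $\|(I-Q)Af_i\|^2$ is at most $n^2/r^2$ for $i\le r$, and at most $\lambda_i^2$ for $i>r$. By (1),
$$\|A-W\|_F^2\le2\sum_i\|(I-Q)Af_i\|^2\le8L^2n^{3/2}+58\,n^2r^{-1/7}.\tag{2}$$

**Hitting the cherries.** Let $F$ consist of all pairs $\{u,v\}$ with $|A_{uv}-W_{uv}|\ge1/8$, together with all pairs that meet a class of size less than $36L$. Then
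$$|F|\le32\|A-W\|_F^2+36L(2r)^rn .\tag{3}$$

Suppose that a cherry with edges $uv$ and $vw$ contains no pair from $F$. Let $x=e_u-e_v+e_w$, where $e_u,e_v,e_w$ are standard basis vectors. Then
$$x^TWx=W_{uu}+W_{vv}+W_{ww}-2W_{uv}-2W_{vw}+2W_{uw}<3-\tfrac74-\tfrac74+\tfrac14=-\tfrac14 .$$
On the other hand, $u,v,w$ lie in classes of size at least $36L$, so each of $Qe_u,Qe_v,Qe_w$ has norm at most $1/(6\sqrt L)$. Thus $\|Qx\|\le1/(2\sqrt L)$, and
$$x^TWx=(Qx)^TA(Qx)\ge-L\|Qx\|^2\ge-\tfrac14 .$$

This contradiction shows that Lemma 5 applies to $F$. By (2) and (3),
$$\operatorname{ce}(G)\le3|F|\le768L^2n^{3/2}+O\big(n^2r^{-1/7}+(2r)^rn^{5/4}\big).$$
The error term is $o(n^2)$, because $r\to\infty$ and $(2r)^r=n^{o(1)}$. $\blacksquare$

## 4. Proof of Theorem 1

A quadratic form with zero diagonal is affine in each variable, so its maximum on $[-1,1]^V$ is attained on $\{\pm1\}^V$. If $x\in\{\pm1\}^V$ defines a cut of size $s$, then $-x^TAx=4s-2e(G)$. Hence
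$$-x^TAx\le4\operatorname{sp}(G)\qquad\text{for all }x\in[-1,1]^V.\tag{4}$$

In (a) and (b), the graph $G$ has an edge $uv$. The vector $e_u-e_v$ shows that $|\lambda_n|\ge1$ and $\operatorname{sp}(G)\ge1/2$. By adjusting $c$, we may therefore assume that $n$ is large in terms of $\varepsilon$. We may also assume $\varepsilon\le1$. Put $L=\varepsilon^{1/2}n^{1/4}/40$, so that $768L^2n^{3/2}=0.48\,\varepsilon n^2$. Theorem 2 now gives:

$(\ast)$ *Every $n$-vertex graph $G'$ with least eigenvalue at least $-L$ has $\operatorname{ce}(G')\le\varepsilon n^2/2$.*

### Part (a)

Since $\operatorname{ce}(G)\ge\varepsilon n^2$, statement $(\ast)$ gives $|\lambda_n|>L$. $\blacksquare$

### Part (b)

Let $x$ maximise $\Phi(x)=-x^T(A+LI)x$ over $[-1,1]^V$, and let $S=\{v:|x_v|=1\}$. If a vector $y$ vanishes on $S$, then $x\pm\delta y$ lies in the cube for small $\delta>0$. Therefore
$$2\delta^2\Phi(y)=\Phi(x+\delta y)+\Phi(x-\delta y)-2\Phi(x)\le0 .$$
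So deleting all edges that meet $S$ leaves a graph with least eigenvalue at least $-L$. By $(\ast)$, we have $\varepsilon n^2\le\operatorname{ce}(G)\le|S|n+\varepsilon n^2/2$, and so $|S|\ge\varepsilon n/2$. Finally, $\Phi(x)\ge\Phi(0)=0$, and (4) gives
$$4\operatorname{sp}(G)\ge-x^TAx\ge L\|x\|^2\ge L|S|\ge\varepsilon^{3/2}n^{5/4}/80 .\qquad\blacksquare$$

### Part (c)

Suppose that (c) fails for some $\varepsilon$. Then there is a sequence of graphs $G$, each $\varepsilon$-far from all Turán graphs, along which $D=\operatorname{disc}^+(G)$ satisfies $D/n^{5/4}\to0$. These graphs are neither empty nor complete, so a single edge shows that $D\ge1-p\ge n^{-2}$. Hence $n\to\infty$. Passing to a subsequence, we may assume that $1-p\to q$. Here $q>0$, because $G$ is $\varepsilon$-far from the complete graph.

Let $J$ be the all-ones matrix and put $B=A-p(J-I)$. This matrix has zero diagonal and entries in $[-1,1]$. It satisfies $\mathbf 1^TB\mathbf 1=0$, and $\mathbf 1_U^TB\mathbf 1_U\le2D$ for all $U\subseteq V$. For $x=\mathbf 1_U-\mathbf 1_{V\setminus U}$, the parallelogram identity gives
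$$x^TBx=2\cdot\mathbf 1_U^TB\mathbf 1_U+2\cdot\mathbf 1_{V\setminus U}^TB\mathbf 1_{V\setminus U}\le8D .$$
It follows that
$$x^TBx\le8D\qquad\text{for all }x\in[-1,1]^V.\tag{5}$$

*The graph is nearly complete multipartite.* The complement $\overline G$ has adjacency matrix $\overline A=(1-p)(J-I)-B$. For $x\in\{\pm1\}^V$, (5) gives $-x^T\overline Ax\le8D+n$. Thus $\operatorname{sp}(\overline G)=o(n^{5/4})$, and (b) gives $\operatorname{ce}(\overline G)=o(n^2)$. So $G$ differs in $o(n^2)$ pairs from a complete multipartite graph $H$.

*The graph is nearly regular.* Let $\Delta=\sum_v|\deg_G(v)-p(n-1)|=\|B\mathbf 1\|_1$, and choose $y\in\{\pm1\}^V$ with $y^TB\mathbf 1=\Delta$. Applying (5) to $x=\frac12(\mathbf 1+y/\sqrt n)$ gives $2\Delta/\sqrt n-n\le32D$. Hence $\Delta=o(n^2)$.

Let $s_v=n-\deg_H(v)$ be the size of the part of $H$ that contains $v$. The last two paragraphs give $\sum_v|s_v-qn|=o(n^2)$. So all but $o(n)$ vertices lie in parts of size $(q+o(1))n$. The number of these parts is an integer tending to $1/q$, so it eventually equals $1/q$. Moving $o(n)$ vertices therefore turns $H$ into the Turán graph with $1/q$ parts, and this changes only $o(n^2)$ pairs. This contradicts the choice of $G$. $\blacksquare$

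## 5. A by-product: Yip's recursion

This section is not needed for Theorem 1. For $T\ge0$, put $A_T=\sum_{\lambda_i\ge T}\lambda_if_if_i^T$ and $S_T=\operatorname{tr}A_T$. The following is [9, Proposition 1.11], which is proved there with $2^{10}$ in place of $5$.

**Proposition 6.** *Let $k\ge1$ be an integer. If $T,T'\ge0$ satisfy $\frac{T'}{5n}=\big(\frac T{5n}\big)^k$ and $T'\ge\lambda_n^2$, then $\frac{S_{T'}}{5n}\ge\big(\frac{S_T}{5n}\big)^k$.*

*Proof.* We may assume that $k\ge2$ and $S_T>0$. Then $L=|\lambda_n|\ge1$ and $0<T'\le T\le n$. If $S_T\le5n$, the claim follows from $S_{T'}\ge S_T$.

Otherwise, put $N=A_T$ and $r=S_T/T$. Then $\operatorname{rank}N\le r$, and $N\preceq A^2/T$ gives $N_{vv}\le n/T\le r/2$. By Lemma 3,
$$N^{\circ k}\preceq A+LI+E_k\preceq A_{T'}+(T'+L)I+E_k .$$
Take the trace over the range of $N^{\circ k}$, which has dimension at most $r^k$. By convexity and $L\le L^2\le T'$,
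$$n(S_T/n)^k\le\operatorname{tr}N^{\circ k}\le S_{T'}+(T'+L+2L^2)r^k\le S_{T'}+4T'r^k .$$
Put $Z=T'r^k=5n\big(\frac{S_T}{5n}\big)^k$. The left side above equals $5^{k-1}Z\ge5Z$, so $S_{T'}\ge Z$. $\blacksquare$
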